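\documentclass[12pt,letterpaper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dd}{\,d}

\title{The Folded Site Frequency Spectrum Cannot Distinguish Multiple Mergers
or Selection from Population History}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the expected folded site frequency spectrum of the
Bolthausen-Sznitman coalescent, and that of every
Beta$(2-\alpha,\alpha)$-coalescent, is exactly the one of Kingman's coalescent
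in a population of varying size. A single explicit size history works for all
sample sizes, and in the Bolthausen-Sznitman case it is a history of strict
growth. The same holds for sites under selection with an arbitrary distribution
of additive fitness effects; for deleterious mutations folding is not even
needed. Hence, for independent unpolarized sites, no test of the neutral Kingman
model has power above its level against any of these alternatives. The results
follow from one principle, which turns a spectrum that is a two-sided Laplace
transform into a population history by means of an exponential functional of
Brownian motion.
\end{abstract}

\section{Introduction}

Kingman's coalescent is the usual null model for the genealogy of a sample. Its
main competitors have multiple mergers. The Bolthausen-Sznitman coalescent arises
in rapidly adapting populations \cite{BBS13,NH13,Sch17}, and the
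Beta$(2-\alpha,\alpha)$-coalescents, which include it as the case $\alpha=1$,
arise when offspring numbers are heavy-tailed \cite{Sch03}. Choosing among these
models is a principal reason for studying the \emph{Site Frequency Spectrum}
$(SFS_{n,b})_{1\le b<n}$, which counts the mutations carried by exactly $b$ of
$n$ sampled individuals. With this application in view, Kersting, Siri-J\'egousse
and Wences \cite{KSW} computed its first two moments for the Bolthausen-Sznitman
coalescent.

Two things complicate the choice. The past size of the population is unknown, so
the null hypothesis is Kingman's coalescent with an unspecified size history.
Also, without a reliable outgroup one cannot tell which allele is the mutant, and
only the \emph{folded} spectrum $SFS_{n,b}+SFS_{n,n-b}$ is observed. The folded
spectrum is routinely used to reconstruct histories without parametric
assumptions \cite{LF20}. Can it reveal multiple mergers, or selection, when the
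history is left free?

In this work we show that for the standard models it cannot. Denote by $N(\tau)$
the relative size of the population at the past moment when the cumulative
coalescence rate of a pair of lineages reaches $\tau$. Let $B$ be a standard
Brownian motion, let $\ee$ be an independent standard exponential variable, and
put
\begin{equation}\label{eq:S}
S_\tau:=2\Big(\int_0^\tau e^{B_t+t/2}\dd t\Big)^{-1}.
\end{equation}
We prove that Kingman's coalescent with the history
\begin{equation}\label{eq:NBS}
N(\tau)=\int_0^1\Big(\frac{\sin\pi p}{\pi p}\Big)^2\,
\E\Big[\cosh\Big(p\log\Big(1+\frac{S_\tau}{\ee}\Big)\Big)\Big]\dd p
\end{equation}
has the same expected folded spectrum as the Bolthausen-Sznitman coalescent, for
every $n$ and $b$ and with the same mutation rate. The function \eqref{eq:NBS} is
continuous and strictly decreasing, with limit $0.451\ldots$ at infinity. It
describes a population that has always been growing. In fact a
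Bolthausen-Sznitman population looks like a growing Kingman population whatever
its true history is (Theorem \ref{th:BS}).

We also construct an exactly matching history for every
Beta$(2-\alpha,\alpha)$-coalescent, $0<\alpha<2$ (Theorem \ref{th:Beta}), and for
sites under directional selection with any distribution of additive fitness
effects (Theorem \ref{th:sel}). Purifying selection is matched by growth even
before folding. For a fixed sample size the matching history can always be taken
piecewise constant. Thus, for independent unpolarized sites, each of these
alternatives produces data whose law belongs to the null hypothesis. More sites
or larger samples do not help (Corollary \ref{cor:test}), and a perfect fit of a
demographic model to such data is no evidence against these alternatives.

The question whether the spectrum separates multiple mergers from growth was
studied by Eldon, Birkner, Blath and Freund \cite{EBBF}, who obtained positive
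answers for exponential and algebraic growth. Spence, Kamm and Song \cite{SKS16}
proved identifiability results against exponential growth from the exact expected
spectrum. Our theorems show that, for folded spectra, such conclusions necessarily
depend on restricting the history. The difficulty of separating the models in
practice has motivated tests which use linkage, through the variation between
loci \cite{Kos18} or through pairs of sites \cite{RND18}. To our knowledge an
exact coincidence had not been established for any of the models above.

Within the Kingman model, Myers, Fefferman and Patterson \cite{MFP08} showed that
different histories can share one spectrum, Bhaskar and Song \cite{BS14}
recovered identifiability for histories with few oscillations, and Rosen,
Bhaskar, Roch and Song \cite{RBRS} described the set of attainable spectra for
fixed $n$. That set is a small convex cone. The difficulty in our problem is
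positivity: infinitely many linear constraints have to be met by a
\emph{positive} function $N$.

Our method settles positivity for a whole class at once. If the density of
mutations at frequency $u$ is $\int_\R e^{-su}m(s)\dd s$ with $m\ge0$, then
\[
N(\tau)=\tfrac12\,\E\big[m(S_\tau)+e^{S_\tau}m(-S_\tau)\big]
\]
is a matching history (Theorem \ref{th:main}). The underlying positivity is the
one found by Hartman and Watson \cite{HW74} for Brownian motion on spheres, and we
use it in the form of an identity of Yor \cite{MY05}. For Beta-coalescents we
obtain the required representation of the spectrum from H\'enard's formula for
the mean height of the tree \cite{Hen15}.

Section \ref{sec:prelim} collects the facts we need about spectra and about
$S_\tau$. Section \ref{sec:general} states the general principle, and Section
\ref{sec:models} applies it to multiple mergers and to selection. Section
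\ref{sec:limits} explains what the spectrum can still detect. The proofs are in
Sections \ref{sec:proofs3} and \ref{sec:proofs4}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Histories and spectra}

Let $(\Pi(\tau))_{\tau\ge0}$ be a $\Lambda$-coalescent on $\mathbb N$ with
$\Lambda$ a probability measure, so that a pair of lineages merges at rate one.
Write $C_{n,b}(\tau)$ for the number of blocks of size $b$ in its restriction to
$\{1,\dots,n\}$, and $A_n$ for the time at which this restriction has one block.

As in \cite{MFP08} we index population sizes by the coalescent clock $\tau$. A
\emph{history} is a pair $(t_0,N)$, where $t_0\ge0$ and $N$ is a strictly positive
measurable function on $(0,\infty)$ with
$\int_0^\infty e^{-\tau}N(\tau)\dd\tau<\infty$. The clock shows $\tau$ at time
$t_0+\int_0^\tau N$ before the present, and at that time all merger rates are
divided by $N(\tau)$. No mergers occur before time $t_0$; in our applications
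$t_0>0$ is needed only to match coalescents with dust. Constant size is the
history $(0,1)$. With mutation rate $\theta$ we have
$\E[SFS_{n,b}]=\theta\,\xi_{n,b}$, where
\[
\xi_{n,b}=n\,t_0\Ind{b=1}+\int_0^\infty\E[C_{n,b}(\tau)]\,N(\tau)\dd\tau
\]
is the expected length of the branches carrying $b$ individuals.

Let $F_\tau$ be the asymptotic frequency of the block of $\Pi(\tau)$ containing
$1$, and set $G_\tau(du):=(1-u)\,\P(F_\tau\in du)$. By Kingman's paintbox
representation, $\E[C_{n,b}(\tau)]=\binom nb\E[F_\tau^{b-1}(1-F_\tau)^{n-b}]$ and
\begin{equation}\label{eq:moments}
\int u^{j-1}G_\tau(du)=\P(A_j\le\tau)-\P(A_{j+1}\le\tau),\qquad j\ge1.
\end{equation}
In particular $G_\tau$ has mass $e^{-\tau}$. Hence
$G:=t_0\delta_0+\int_0^\infty G_\tau N(\tau)\dd\tau$ is a finite measure, and
\begin{equation}\label{eq:xi}
\xi_{n,b}=\binom nb\int_{[0,1]}u^{b-1}(1-u)^{n-b-1}\,G(du).
\end{equation}

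We call any finite measure $G$ on $[0,1]$ a \emph{spectrum}, define $\xi_{n,b}$ by
\eqref{eq:xi}, and put $\xi^*_{n,b}:=\xi_{n,b}+\xi_{n,n-b}$. Two spectra
\emph{fold alike} if they have the same $\xi^*_{n,b}$ for all $1\le b<n<\infty$.
If
\begin{equation}\label{eq:density}
G(du)=t_0\,\delta_0(du)+u(1-u)f(u)\dd u,
\end{equation}
we call $f$ the \emph{frequency density}. For Kingman's coalescent at constant
size $f(u)=2/u$.

\subsection{The spectrum of Kingman's coalescent}

For $k\ge2$ put $\lambda_k:=\binom k2$ and define the polynomial $p_k$ of degree
$k-2$ by
\begin{equation}\label{eq:rod}
u(1-u)\,p_k(u)=\frac1{(k-1)!}\,\frac{d^{k-2}}{du^{k-2}}\big(u(1-u)\big)^{k-1}.
\end{equation}
These are the Jacobi polynomials $P^{(1,1)}_{k-2}(1-2u)$, normalized by
$p_k(0)=1$. They satisfy
\begin{equation}\label{eq:jacobi}
p_k(1-u)=(-1)^kp_k(u),\qquad
\tfrac12\big(u(1-u)p_k(u)\big)''=-\lambda_k\,p_k(u).
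\end{equation}
For a spectrum $G$ let $c_k(G):=\int p_k\dd G$. The next lemma is known
\cite{PK03,MFP08,BS14}; we include the short proof.

\begin{lemma}\label{le:kingman}
(i) The vector $(\xi_{n,b})_b$ is a linear function of $(c_k)_{2\le k\le n}$. The
vector $(\xi^*_{n,b})_b$ is a linear function of the $c_k$ with even $k\le n$.

(ii) For Kingman's coalescent with history $(t_0,N)$,
\[
c_k=t_0+\int_0^\infty e^{-\lambda_k\tau}N(\tau)\dd\tau .
\]
\end{lemma}

\begin{proof}
The polynomial in \eqref{eq:xi} has degree $n-2$, so it is a combination of
$p_2,\dots,p_n$. The polynomial giving $\xi^*_{n,b}$ is invariant under
$u\mapsto1-u$, so by \eqref{eq:jacobi} only even $k$ occur in it. This proves (i).

In Kingman's coalescent $A_j$ is a sum of independent exponential variables with
rates $\lambda_2,\dots,\lambda_j$. Therefore the quantities $w_j(\tau)$ in
\eqref{eq:moments} satisfy $w_j'=\lambda_jw_{j-1}-\lambda_{j+1}w_j$, with
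$\lambda_1=0$. By linearity,
$\frac d{d\tau}\int h\dd G_\tau=\frac12\int(u(1-u)h)''\dd G_\tau$ for every
polynomial $h$. Since $G_0=\delta_0$, equation \eqref{eq:jacobi} gives
$\int p_k\dd G_\tau=e^{-\lambda_k\tau}$, and (ii) follows.
\end{proof}

\subsection{An exponential functional of Brownian motion}

The process $S$ of \eqref{eq:S} is continuous and decreases strictly from $\infty$
to $0$. Its mean is finite for $\tau>0$, because
$S_\tau\le(2/\tau)\exp(-\min_{t\le\tau}B_t)$. We use the following identity of Yor
\cite[Theorem 4.12]{MY05}. Let $W$ be a Brownian motion and $T$ an independent
exponential time of rate $\lambda$, and put $\nu=\sqrt{2\lambda+\mu^2}$. Then
\begin{equation}\label{eq:yor}
\int_0^Te^{2(W_t+\mu t)}\dd t\overset d=\frac{Z}{2Y},
\end{equation}
where $Z$ is Beta$(1,\frac{\nu+\mu}2)$, $Y$ is Gamma$(\frac{\nu-\mu}2)$, and $Z,Y$
are independent. Define
\[
R_k(s):=\int_0^1u(1-u)\,p_k(u)\,e^{-su}\dd u,\qquad s\in\R .
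\]

\begin{lemma}\label{le:key}
(i) For $\tau>0$ the law of $S_\tau$ is equivalent to Lebesgue measure on
$(0,\infty)$.

(ii) For $k\ge2$ and every measurable $h\ge0$,
\[
\int_0^\infty e^{-\lambda_k\tau}\,\E[h(S_\tau)]\dd\tau
=2\int_0^\infty h(s)R_k(s)\dd s .
\]
\end{lemma}

\begin{proof}
Condition on the bridge $(B_t-\frac t\tau B_\tau)_{t\le\tau}$. Then $S_\tau$ is the
image of the Gaussian variable $B_\tau$ under a diffeomorphism from $\R$ onto
$(0,\infty)$. This gives (i).

Let $T$ be an independent exponential time of rate $\lambda_k$. With
$W_t=B_{4t}/2$ we have $2/S_T=4\int_0^{T/4}e^{2(W_t+t)}\dd t$. We apply
\eqref{eq:yor} with $\mu=1$ and $\lambda=4\lambda_k$, so that $\nu=2k-1$. It shows
that $S_T$ is distributed as $Y/Z$, with $Y$ of law Gamma$(k-1)$ and $Z$ of law
Beta$(1,k)$. The density of $S_T$ at $s>0$ is therefore
\[
\int_0^1k(1-u)^{k-1}\,u\,\frac{(su)^{k-2}e^{-su}}{(k-2)!}\dd u
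=\frac{k\,s^{k-2}}{(k-2)!}\int_0^1\big(u(1-u)\big)^{k-1}e^{-su}\dd u .
\]
By \eqref{eq:rod} and $k-2$ integrations by parts, the right side equals
$k(k-1)R_k(s)=2\lambda_kR_k(s)$. As the left side of (ii) is
$\E[h(S_T)]/\lambda_k$, the claim follows.
\end{proof}

\begin{remark}
In terms of modified Bessel functions,
$R_k(s)=\sqrt\pi\,s^{-3/2}e^{-s/2}I_{k-1/2}(s/2)$ for $s>0$. That this is a Laplace
transform in the variable $\lambda_k$ is the theorem of Hartman and Watson
\cite{HW74}.
\end{remark}

\section{Histories with a Prescribed Spectrum}\label{sec:general}

We say that $f$ has the \emph{Laplace density} $m$ if $m\ge0$ is measurable, not
almost everywhere zero, and
\[
f(u)=\int_\R e^{-su}m(s)\dd s,\qquad0<u<1 .
\]
In that case we put
\[
m^*(s):=m(s)+e^sm(-s),\qquad s>0 .
\]

\begin{theorem}\label{th:main}
Let $G$ be a spectrum of the form \eqref{eq:density} whose frequency density has a
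Laplace density $m$, and let
\begin{equation}\label{eq:N}
N(\tau):=\tfrac12\,\E[m^*(S_\tau)].
\end{equation}
Then $(t_0,N)$ is a history, and the following hold.

(i) The spectrum of Kingman's coalescent with history $(t_0,N)$ and the spectrum
$G$ fold alike.

(ii) If $m$ vanishes on $(-\infty,0)$, the two spectra have the same $\xi_{n,b}$
for all $n$ and $b$.

(iii) If $m^*$ is non-decreasing, then $N$ is non-increasing.
\end{theorem}

Since $\tau$ runs backwards in time, (iii) means that the population never
shrinks. The history \eqref{eq:N} serves all sample sizes at once, and it may be
unbounded near the present. For one sample size a much simpler history suffices.
A \emph{step history} has $t_0=0$ and a function $N$ that is piecewise constant,
with finitely many pieces and values in $(0,\infty)$.

\begin{corollary}\label{cor:step}
In the setting of Theorem \ref{th:main}, for every $n$ there is a step history
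under which Kingman's coalescent has the same $(\xi^*_{n,b})_b$ as $G$. If $t_0=0$
and the function \eqref{eq:N} is strictly decreasing, the step history can be
chosen non-increasing.
\end{corollary}

For multiple mergers the Laplace density comes in a symmetric form. Suppose that
\begin{equation}\label{eq:Psi}
f(u)=\int_0^\infty\!\!\int_0^\infty e^{-vu-w(1-u)}\,\Psi(v,w)\dd v\dd w
\end{equation}
with $\Psi>0$. Substituting $s=v-w$ shows that $f$ has the Laplace density
$m(s)=\int_{\max(0,-s)}^\infty\Psi(w+s,w)e^{-w}\dd w$, and so
\begin{equation}\label{eq:mPsi}
m^*(s)=\E\big[\Psi(\ee+s,\ee)+\Psi(\ee,\ee+s)\big].
\end{equation}

\section{Multiple Mergers and Selection}\label{sec:models}

We begin with the Bolthausen-Sznitman coalescent, whose own history may be
arbitrary.

\begin{theorem}\label{th:BS}
The spectrum of the Bolthausen-Sznitman coalescent with history $(0,M)$ and the
spectrum of Kingman's coalescent with history $(0,N)$ fold alike, where
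\begin{equation}\label{eq:NBSM}
N(\tau)=\int_0^1\Big(\frac{\sin\pi p}{\pi p}\Big)^2M\Big(\log\frac1p\Big)\,
\E\Big[\cosh\Big(p\log\Big(1+\frac{S_\tau}{\ee}\Big)\Big)\Big]\dd p .
\end{equation}
The function $N$ is finite, continuous and strictly decreasing on $(0,\infty)$,
and
\[
\lim_{\tau\to\infty}N(\tau)
=\int_0^1\Big(\frac{\sin\pi p}{\pi p}\Big)^2M\Big(\log\frac1p\Big)\dd p>0 .
\]
\end{theorem}

Next let $\Lambda$ be the Beta$(2-\alpha,\alpha)$ distribution with
$\alpha\in(0,2)$, $\alpha\ne1$, and put $\beta:=\alpha-1$. For $a>0$ define
$r(a)>0$ and $\chi(a)\in(0,\pi)$ by $1+a^\beta e^{i\pi\beta}=r(a)e^{i\beta\chi(a)}$,
and set
\begin{gather*}
\rho(a):=\frac{a\sin\chi(a)}{\pi\,r(a)^{1/\beta}},\qquad
\sigma(a):=\frac{r(a)^{1/\beta}\sin\chi(a)}{\pi a},\\
\Psi_\alpha(v,w):=|\beta|\,\Gamma(\alpha+1)\int_0^\infty
\rho(vq)\,\sigma(wq)\,q^{\beta-1}\dd q .
\end{gather*}
We write $x_+$ for $\max(x,0)$.

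\begin{theorem}\label{th:Beta}
The spectrum of the Beta$(2-\alpha,\alpha)$-coalescent at constant size and the
spectrum of Kingman's coalescent with history $((1-\alpha)_+,N_\alpha)$ fold
alike, where
\[
N_\alpha(\tau)=\frac12\,\E\bigg[\frac{\alpha\,\beta_+^2}{\Gamma(3-\alpha)}\,
S_\tau^{\,2-\alpha}+\Psi_\alpha(\ee+S_\tau,\ee)+\Psi_\alpha(\ee,\ee+S_\tau)\bigg].
\]
The function $N_\alpha$ is positive, finite and continuous on $(0,\infty)$. As
$\tau\to\infty$ it converges to $\Gamma(2-\alpha)\Psi_\alpha(1,1)\in(0,\infty)$.
\end{theorem}

\begin{remark}
For $\alpha=3/2$ there is an elementary matching history. The explicit mean
heights in \cite[Section 3.1]{Hen15} are the moments of
$G(du)=(\frac34\sqrt{1-u}+\frac38(1-u)/\sqrt u)\dd u$, which folds like
$\frac38(u^{-1/2}+u^{1/2})\dd u$. For even $k$ and $|y|<1$ one has the classical
integral
\[
\int_0^1u^yp_k(u)\dd u=\frac1{2\lambda_k}
\Big(1+\frac{\Gamma(1+y)\Gamma(k-y)}{\Gamma(1-y)\Gamma(k+y)}\Big),
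\]
whence $c_k=3k/(2(k-1)(2k-1))$. This is the Laplace transform at $\lambda_k$ of
\[
N(\tau)=\frac38\Big(1+\operatorname{erf}\sqrt{\tau/8}
+\sqrt{\tfrac2{\pi\tau}}\,e^{-\tau/8}\Big).
\]
\end{remark}

We turn to selection. Suppose that the frequency of each new mutation follows a
Wright-Fisher diffusion with generator
$\frac12u(1-u)(\frac{d^2}{du^2}+V'(u)\frac d{du})$, where
$V(u)=\gamma u+\kappa u^2$. The case $\kappa=0$ is additive selection, which is
deleterious for $\gamma<0$. The condition $\kappa\ge0$ says that the heterozygote
is not fitter than the mean of the two homozygotes. At equilibrium the expected
site frequency spectrum is $\theta\xi_{n,b}$, given by \eqref{eq:xi} and
\eqref{eq:density} with $t_0=0$ and frequency density
\begin{equation}\label{eq:prf}
f_{\gamma,\kappa}(u)=\frac2{u(1-u)}\,
\frac{\int_u^1e^{V(u)-V(z)}\dd z}{\int_0^1e^{-V(z)}\dd z},
\end{equation}
see \cite{SH92,WFB04}. A \emph{distribution of fitness effects} is a probability
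law $\Phi$ for $(\gamma,\kappa)$. It gives the frequency density
$\int f_{\gamma,\kappa}\dd\Phi$.

\begin{theorem}\label{th:sel}
Let $\Phi$ be a distribution of fitness effects on $\R\times[0,\infty)$.

(i) Its spectrum and the spectrum of the neutral Kingman coalescent with some
history $(0,N)$ fold alike.

(ii) If $\kappa=0$ almost surely, one can take $N=\int N^{(\gamma)}\dd\Phi$, where
$N^{(0)}=1$ and
\[
N^{(\gamma)}(\tau)=
\begin{cases}
\E\big[e^{\min(S_\tau,|\gamma|)}-1\big]\big/\big(e^{|\gamma|}-1\big),&\gamma<0,\\[4pt]
1+\E\big[(1-e^{S_\tau-\gamma})_+\big]\big/\big(1-e^{-\gamma}\big),&\gamma>0 .
\end{cases}
\]

(iii) If moreover $\gamma\le0$ almost surely, then $N$ is non-increasing and the
unfolded values $\xi_{n,b}$ agree as well.
\end{theorem}

Finally we state the statistical consequence. In the Poisson random field model
\cite{SH92}, which describes many independent sites with a small mutation rate at
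each, the counts $SFS_{n,b}$ are independent Poisson variables with means
$\theta\xi_{n,b}$. By exchangeability the folded counts are a sufficient statistic
for unpolarized data. Let $H_0$ be the hypothesis that the sites are neutral and
follow Kingman's coalescent with some step history.

\begin{corollary}\label{cor:test}
Fix $n$ and $\theta$. In the Poisson random field model, let the sites follow one
of the models of Theorems \ref{th:BS}, \ref{th:Beta} and \ref{th:sel}, or a finite
mixture of them. Then the law of the folded counts belongs to $H_0$. In
particular, every test of $H_0$ of level $\varepsilon$ based on these counts has
power at most $\varepsilon$ against this alternative. For the Bolthausen-Sznitman
coalescent this remains true if $H_0$ allows only populations that never shrink.
\end{corollary}

For linked sites the expected folded spectra still agree, but the joint laws need
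not. The tests of \cite{Kos18,RND18} use such joint information.

\section{What the spectrum can detect}\label{sec:limits}

Folding cannot be dropped from Theorem \ref{th:BS}. Given that Kingman's
$n$-coalescent has $k\ge2$ blocks, a uniformly chosen one has size $b$ with
probability $\binom{n-b-1}{k-2}/\binom{n-1}{k-1}$. So $\xi_{n,b}$ is
non-increasing in $b$ under every history, as observed in \cite{SW08}. For the
Bolthausen-Sznitman coalescent at constant size, $\xi_{n,n-1}\sim1/\log n$ while
$\xi_{n,\lfloor n/2\rfloor}=O(1/n)$ by \cite[Theorem 3.4]{KSW}. Polarized data
therefore separate this coalescent from demography. They do not separate it from
selection, if an infinite influx of mutations is allowed.

\begin{proposition}\label{pr:BSsel}
The frequency density of the Bolthausen-Sznitman coalescent with any history
$(0,M)$ equals $\int_\R f_{\gamma,0}\,\phi(d\gamma)$ for a $\sigma$-finite measure
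$\phi$.
\end{proposition}

Nor is every $\Lambda$-coalescent mimicked. If $\Lambda=\delta_\psi$ with
$0<\psi<1$, then $G$ has an atom at $\psi$, created by the first merger. For
Kingman's coalescent $G_\tau$ is absolutely continuous when $\tau>0$, so $G$ has no
atom in $(0,1)$. Since the numbers $\xi^*_{n,b}$ determine the symmetrization of
$G$, the two spectra never fold alike. We do not know whether Theorem
\ref{th:Beta} extends to Beta-coalescents with $\alpha\ne1$ and an arbitrary
history.

\section{Proofs of Section \ref{sec:general}}\label{sec:proofs3}

\begin{proof}[Proof of Theorem \ref{th:main}]
Since $G$ is finite and $p_k$ is bounded on $[0,1]$, Fubini's theorem gives
\[
c_k(G)=t_0+\int_0^1u(1-u)p_k(u)f(u)\dd u=t_0+\int_\R m(s)R_k(s)\dd s .
\]
The substitution $u\mapsto1-u$ and \eqref{eq:jacobi} show that
$R_k(-s)=(-1)^ke^sR_k(s)$. Hence
\[
c_k(G)=t_0+\int_0^\infty\big(m(s)+(-1)^ke^sm(-s)\big)R_k(s)\dd s .
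\]
The bracket equals $m^*(s)$ if $k$ is even. It equals $m^*(s)$ for all $k$ if $m$
vanishes on $(-\infty,0)$. In either case Lemma \ref{le:key} (ii) yields
\begin{equation}\label{eq:match}
c_k(G)=t_0+\int_0^\infty e^{-\lambda_k\tau}N(\tau)\dd\tau .
\end{equation}
The case $k=2$ shows that $\int_0^\infty e^{-\tau}N(\tau)\dd\tau<\infty$, and
$N>0$ by Lemma \ref{le:key} (i). So $(t_0,N)$ is a history. Claims (i) and (ii)
now follow from \eqref{eq:match} and Lemma \ref{le:kingman}. Claim (iii) holds
because $\tau\mapsto S_\tau$ is decreasing.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:step}]
Let $K$ be the set of even integers in $[2,n]$ and let $c=(c_k(G))_{k\in K}$. The
vectors $(c_k)_{k\in K}$ of Kingman's coalescent with step histories form a convex
cone $\mathcal C$. By Lemma \ref{le:kingman} it suffices to show that
$c\in\mathcal C$. Otherwise the separation theorem gives a vector $a\ne0$ with
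$a\cdot c\le0$ and $a\cdot c'\ge0$ for all $c'\in\mathcal C$.

Put $q(\tau)=\sum_{k\in K}a_ke^{-\lambda_k\tau}$. Indicators of intervals are limits
of positive step functions, so $q$ has a non-negative integral over every
interval. Thus $q\ge0$. Being analytic and not identically zero, $q$ is positive
almost everywhere. By \eqref{eq:match},
$a\cdot c=t_0q(0)+\int_0^\infty qN\dd\tau>0$, a contradiction.

For the second claim let $\mathcal C$ be the cone given by non-increasing step
histories. The same argument shows that $Q(\tau):=\int_0^\tau q\ge0$ for all
$\tau\in(0,\infty]$. The measure $-dN$ charges every interval, and $Q$ is
continuous and not identically zero. Therefore
$a\cdot c=N(\infty)Q(\infty)+\int_0^\infty Q\,(-dN)>0$, again a contradiction.
\end{proof}

\section{Proofs of Sections \ref{sec:models} and \ref{sec:limits}}
\label{sec:proofs4}

\begin{proof}[Proof of Theorem \ref{th:BS}]
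Let $p=e^{-\tau}$. The ranked frequencies of the Bolthausen-Sznitman coalescent at
time $\tau$ have the Poisson-Dirichlet law $PD(p,0)$, so $F_\tau$ is
Beta$(1-p,p)$; see \cite{Pit99} and \cite[Section 2]{KSW}. Integrating over $\tau$
shows that the frequency density is
\begin{equation}\label{eq:fBS}
f(u)=\int_0^1\frac{\sin\pi p}{\pi p}\,M\Big(\log\frac1p\Big)\,
u^{-1-p}(1-u)^{p-1}\dd p .
\end{equation}
For $M=1$ this is the function $f_1$ of \cite{KSW}. As
$\Gamma(1+p)\Gamma(1-p)=\pi p/\sin\pi p$, we have
\begin{equation}\label{eq:gamma}
u^{-1-p}(1-u)^{p-1}=\frac{\sin\pi p}{\pi p}\int_0^\infty\!\!\int_0^\infty
e^{-vu-w(1-u)}\Big(\frac vw\Big)^p\dd v\dd w .
\end{equation}
So \eqref{eq:Psi} holds with
\[
\Psi(v,w)=\int_0^1\Big(\frac{\sin\pi p}{\pi p}\Big)^2M\Big(\log\frac1p\Big)
\Big(\frac vw\Big)^p\dd p .
\]
Theorem \ref{th:main} and \eqref{eq:mPsi} give \eqref{eq:NBSM}.

The hyperbolic cosine in \eqref{eq:NBSM} is continuous and strictly decreasing in
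$\tau$, with limit $1$. Thus $N$ is non-increasing. It is finite almost
everywhere, hence everywhere, and it is then strictly decreasing. Continuity and
the value of the limit follow by dominated convergence.
\end{proof}

The proof of Theorem \ref{th:Beta} starts from the following result of H\'enard
\cite[Sections 2.3 and 3.1]{Hen15}. For the Beta$(2-\alpha,\alpha)$-coalescent
with $\alpha\ne1$ and $j\ge1$,
\begin{equation}\label{eq:henard}
\E[A_{j+1}]-\E[A_j]=\frac{\Gamma(j)\Gamma(\alpha+1)}{\Gamma(j+\alpha)}\,h_j,
\qquad\sum_{j\ge1}h_j\zeta^{j-1}=\frac{\beta\zeta}{(1-\zeta)-(1-\zeta)^\alpha}.
\end{equation}
By \eqref{eq:moments}, the left side of the first identity is the moment
$\int u^{j-1}G(du)$. We identify $G$ with the help of the function
\[
g(q):=q\,(1+q^\beta)^{-1/\beta}.
\]
This is a Laplace exponent of the $\alpha$-stable continuous-state branching
process at a fixed time. Its use is suggested by the correspondence between these
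processes and Beta-coalescents \cite{seven}, on which the proof does not rely.

\begin{lemma}\label{le:cbf}
Put
\[
\nu_1(x):=\int_0^\infty e^{-ax}\rho(a)\dd a,\qquad
\nu_2(y):=\Ind{\beta>0}+\int_0^\infty e^{-ay}\sigma(a)\dd a .
\]
Then for $q>0$
\begin{align}
g'(q)&=(1+q^\beta)^{-1-1/\beta}
=\Ind{\beta<0}+\int_0^\infty xe^{-qx}\nu_1(x)\dd x,\label{eq:g1}\\
\omega(q):=-(1/g)'(q)&=q^{-2}(1+q^\beta)^{1/\beta-1}
=\int_0^\infty ye^{-qy}\nu_2(y)\dd y .\label{eq:g2}
\end{align}
\end{lemma}

\begin{proof}
The function $g$ is holomorphic off $(-\infty,0]$ and positive on $(0,\infty)$. If
$\arg q=\vartheta\in(0,\pi)$, then $\beta^{-1}\arg(1+q^\beta)\in(0,\vartheta)$, and
so $\arg g(q)\in(0,\vartheta)$. Hence $g$ is a complete Bernstein function and
$1/g$ is a Stieltjes function \cite[Theorems 6.2 and 7.3]{SSV}.

Since $|\beta|<1$, the quantity $1+q^\beta$ does not vanish on the upper edge of
the negative half-line. So $g$ and $1/g$ extend continuously to that edge, with
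\[
\operatorname{Im}g(-a+i0)=\pi\rho(a),\qquad
\operatorname{Im}\frac1{g(-a+i0)}=-\pi\sigma(a),\qquad a>0 .
\]
Moreover $g(q)/q\to\Ind{\beta<0}$ as $q\to\infty$, and $q/g(q)\to\Ind{\beta>0}$ as
$q\to0$. The Stieltjes inversion formula therefore gives
\begin{align*}
g(q)&=g(0+)+\Ind{\beta<0}\,q+\int_0^\infty\frac q{q+a}\,\frac{\rho(a)}a\dd a,\\
\frac1{g(q)}&=\frac1{g(\infty)}+\frac{\Ind{\beta>0}}q
+\int_0^\infty\frac{\sigma(a)}{q+a}\dd a .
\end{align*}
We differentiate and use $(q+a)^{-2}=\int_0^\infty xe^{-(q+a)x}\dd x$. This yields
the integrals in \eqref{eq:g1} and \eqref{eq:g2}. The closed forms come from
differentiating $g$ directly.
\end{proof}

\begin{lemma}\label{le:fBeta}
The spectrum of the Beta$(2-\alpha,\alpha)$-coalescent has the form
\eqref{eq:density}, with $t_0=(1-\alpha)_+$ and
\begin{equation}\label{eq:fBeta}
f(u)=|\beta|\,\Gamma(\alpha+1)\int_0^\infty
\nu_1(zu)\,\nu_2(z(1-u))\,z^{1-\beta}\dd z .
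\end{equation}
\end{lemma}

\begin{proof}
Let $0<\zeta<1$ and $c=(1-\zeta)^\beta$. The substitution $z=q^\beta$ gives
\begin{align*}
|\beta|\int_0^\infty q^{1+\beta}g'\big((1-\zeta)q\big)\,\omega(q)\dd q
&=\int_0^\infty(1+cz)^{-1-1/\beta}(1+z)^{1/\beta-1}\dd z\\
&=\frac\beta{1-c}\bigg[\Big(\frac{1+z}{1+cz}\Big)^{1/\beta}\bigg]_{z=0}^{z=\infty}
=\frac{\beta\zeta}{(1-\zeta)-(1-\zeta)^\alpha}.
\end{align*}
This is the generating function in \eqref{eq:henard}. On the left we insert
\eqref{eq:g1} and expand $e^{\zeta qx}$ in powers of $\zeta$. All terms are
non-negative, so we may compare coefficients:
\[
\Gamma(j)\,h_j=|\beta|\int_0^\infty q^{j+\beta}
\Big(\Ind{\beta<0,\,j=1}+\int_0^\infty x^je^{-qx}\nu_1(x)\dd x\Big)\,\omega(q)\dd q .
\]
If $\beta<0$ and $j=1$, the indicator contributes
$\int_0^\infty(1+z)^{1/\beta-1}\dd z=1-\alpha$. In the other term we use
\eqref{eq:g2} and
$\int_0^\infty q^{j+\beta}e^{-q(x+y)}\dd q=\Gamma(j+\alpha)(x+y)^{-j-\alpha}$.
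Together with \eqref{eq:henard} this yields
\[
\int u^{j-1}G(du)=(1-\alpha)_+\Ind{j=1}
+|\beta|\,\Gamma(\alpha+1)\int_0^\infty\!\!\int_0^\infty
\frac{x^jy\,\nu_1(x)\nu_2(y)}{(x+y)^{j+\alpha}}\dd x\dd y .
\]
With $x=zu$ and $y=z(1-u)$ the last term becomes $\int_0^1u^j(1-u)f(u)\dd u$, where
$f$ is given by \eqref{eq:fBeta}. A finite measure on $[0,1]$ is determined by its
moments, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Beta}]
We insert the definitions of $\nu_1$ and $\nu_2$ into \eqref{eq:fBeta}. The
integral part of $\nu_2$ contributes \eqref{eq:Psi} with $\Psi=\Psi_\alpha$. To see
this, write
\[
\nu_1(zu)=\frac1z\int_0^\infty e^{-vu}\rho(v/z)\dd v,
\]
do the same for $\sigma$, and put $q=1/z$.

If $\beta>0$, the constant in $\nu_2$ contributes
$\beta\Gamma(\alpha+1)u^{\beta-2}\int_0^\infty x^{1-\beta}\nu_1(x)\dd x$. By
\eqref{eq:g1},
\[
\int_0^\infty x^{1-\beta}\nu_1(x)\dd x
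=\frac1{\Gamma(\beta)}\int_0^\infty q^{\beta-1}g'(q)\dd q=\frac1{\Gamma(\beta)} .
\]
So this contribution is $\alpha\beta^2u^{\alpha-3}$, which has the Laplace density
$\alpha\beta^2s_+^{2-\alpha}/\Gamma(3-\alpha)$. Thus $f$ has a Laplace density, and
by \eqref{eq:mPsi}
\[
m^*(s)=\frac{\alpha\beta_+^2}{\Gamma(3-\alpha)}\,s^{2-\alpha}
+\E\big[\Psi_\alpha(\ee+s,\ee)+\Psi_\alpha(\ee,\ee+s)\big].
\]
Theorem \ref{th:main} now proves the first assertion and the positivity of
$N_\alpha$.

It remains to study the regularity of $N_\alpha$. The functions $\rho$ and $\sigma$
are continuous and positive. Up to constant factors, $r(a)$ is $1+a^\beta$ and
$\sin\chi(a)$ is $\min(a^\beta,a^{-\beta})$. This gives the following orders of
magnitude.
\[
\begin{array}{c|cc|cc}
&\rho(a),\ a\le1&\rho(a),\ a\ge1&\sigma(a),\ a\le1&\sigma(a),\ a\ge1\\ \hline
\beta>0&a^{1+\beta}&a^{-\beta}&a^{\beta-1}&a^{-\beta}\\
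\beta<0&a^{-\beta}&a^{1+\beta}&a^{-\beta}&a^{\beta-1}
\end{array}
\]
Hence $\Psi_\alpha$ is finite and continuous on $(0,\infty)^2$. It is homogeneous
of degree $-\beta$. For $c\ge1$ we split the integral defining $\Psi_\alpha$ at
$q=1/c$ and $q=1$, and find
\[
\Psi_\alpha(c,1)+\Psi_\alpha(1,c)\le Kc^{\eta},\qquad
\eta:=\begin{cases}(1-2\beta)_+,&\beta>0,\\1+\beta,&\beta<0,\end{cases}
\]
with a constant $K$ depending only on $\alpha$. In both cases $0\le\eta<1$ and
$\beta+\eta<1$. Consequently
\[
\Psi_\alpha(\ee+s,\ee)+\Psi_\alpha(\ee,\ee+s)
\le K(1+s)\,\ee^{-\beta}(1+1/\ee)^{\eta},
\]
and the right side is integrable. So $m^*$ is continuous on $[0,\infty)$, grows at
most linearly, and satisfies $m^*(0)=2\Gamma(1-\beta)\Psi_\alpha(1,1)$. The process
$S_\tau$ is integrable and decreases continuously to $0$. Dominated convergence
shows that $N_\alpha$ is finite and continuous, with limit $m^*(0)/2$.
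\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sel}]
Since $V$ is convex and $V(0)=0$, we have $V(u)-V(u+t)\le-V(t)$ for $u,t\ge0$. Thus
$u(1-u)f_{\gamma,\kappa}(u)\le2$, and the spectrum is a finite measure. The
substitution $z=v+(1-v)u$ in \eqref{eq:prf} gives
\begin{equation}\label{eq:prf2}
\frac u2\,f_{\gamma,\kappa}(u)
=\frac{\int_0^1\exp\big(V(u)-V(v+(1-v)u)\big)\dd v}{\int_0^1e^{-V(z)}\dd z}.
\end{equation}
As a function of $u$, the exponent is a polynomial of degree at most two, in which
$u^2$ has the coefficient $\kappa(1-(1-v)^2)\ge0$. Its exponential is therefore a
positive multiple of the Laplace transform of a Gaussian or Dirac law. The right
side of \eqref{eq:prf2} equals $1$ at $u=0$.

Averaging over $v$ and over $\Phi$, we obtain a real random variable $X$ such that
the frequency density is
\[
f(u)=\frac2u\,\E[e^{-uX}]=\int_\R e^{-su}\,2\,\P(X\le s)\dd s .
\]
So $m(s)=2\P(X\le s)$ is a Laplace density, and Theorem \ref{th:main} gives (i).

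Let $\kappa=0$ and fix $\gamma\neq0$. The exponent in \eqref{eq:prf2} is
$-\gamma v+\gamma vu$, so the density of $X$ is proportional to $e^x$ on the
interval between $0$ and $-\gamma$. For $\gamma<0$ the function $m$ vanishes on
$(-\infty,0)$, and
\[
m^*(s)=2\,\frac{e^{\min(s,|\gamma|)}-1}{e^{|\gamma|}-1}
\]
is non-decreasing. For $\gamma>0$ and $s>0$ we have $m(s)=2$ and
$e^sm(-s)=2(1-e^{s-\gamma})_+/(1-e^{-\gamma})$. For $\gamma=0$ we have $X=0$ and
$m^*=2$. Claims (ii) and (iii) follow from Theorem \ref{th:main} after integrating
over $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
Each of the spectra satisfies the hypothesis of Theorem \ref{th:main}, and so does
a finite mixture. By Corollary \ref{cor:step}, some step history gives the same
values $\xi^*_{n,b}$. The folded counts are independent Poisson variables whose
means are determined by $\theta$ and these values, so the two laws coincide. The
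last assertion follows from the second part of Corollary \ref{cor:step}, since the
function \eqref{eq:NBSM} is strictly decreasing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:BSsel}]
We have $((1-u)/u)^p=p\int_u^1x^{-1-p}(1-x)^{p-1}\dd x$. By \eqref{eq:fBS} and
\eqref{eq:gamma} there is thus a function $\mu\ge0$ with
\[
u(1-u)f(u)=\int_u^1\int_\R e^{\gamma x}\mu(\gamma)\dd\gamma\dd x .
\]
On the other hand, \eqref{eq:prf} gives
$\int_u^1e^{\gamma x}\dd x=\frac{e^\gamma-1}{2\gamma}\,u(1-u)f_{\gamma,0}(u)$. The
claim follows with $\phi(d\gamma)=\frac{e^\gamma-1}{2\gamma}\mu(\gamma)\dd\gamma$.
\end{proof}

\end{document}
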